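\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\df}[1]{\emph{#1}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title[The invariance of the numbers of tropical plane curves]{A short proof
  of the invariance of the numbers of tropical plane curves}
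\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} Primary 14N10,
  Secondary 14T15}

\begin{abstract}
  We give a short and self-contained proof of the theorem of Gathmann and
  Markwig that the weighted count of plane tropical curves of any genus and
  degree is the same for all point configurations in general position,
  including those that lie on a wall. The proof rests on the fact that the
  equations of the edges of a curve form a flow on its graph. This reduces the
  dimension estimate to one paragraph and lets us deform each vertex on its
  own, so that the superabundant walls need not be classified or treated
  separately.
\end{abstract}

\maketitle

\section{Introduction}

Mikhalkin's Correspondence Theorem \cite{Mi05} computes numbers of complex
curves through given points as weighted numbers of tropical curves. It implies
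that these tropical numbers are independent of the points. Gathmann and Markwig
proved this independence directly, for every genus and every degree
\cite[theorem 4.8]{GM07}. Their argument became the model for the invariance
proofs for tropical Welschinger numbers \cite{IKS09} and for refined
multiplicities \cite{IM13}. For rational curves there are by now more
conceptual proofs \cite{GKM09,LP18}. In higher genus the difficulty is that the
conditions for the loops of a curve to close up can be dependent. This forces
a long rank estimate in \cite{GM07}, and it produces an ``exceptional'' kind of
wall. The aim of this paper is to prove the full theorem without ever writing
down these conditions.

The idea is to describe a curve by the equations of its edges instead of by
their lengths. An edge with weighted direction vector $v$ through a point $P$
lies on the zero line of the affine function $\ell(z)=\det(v,z-P)$. By the
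balancing condition these functions add up to zero at each vertex. In other
words, they form a flow on the graph. The edges that pass through the given
points are the complement of a spanning tree, so the flow can be prescribed
freely on them and is then known everywhere. When the points move we therefore
know at once the new line of every edge. All that is left is to connect these
lines near each of the old vertices.

For example, take a vertex with the four vectors $(-1,0)$, $(0,-1)$, $(2,-1)$,
$(-1,2)$. After moving the points and translating, its four functions are
\[ -y, \qquad x, \qquad x+2y+D, \qquad -2x-y-D \]
for some constant $D$. The lines can be connected in the following ways.

\begin{center}
\begin{tikzpicture}[scale=0.8,thick,every node/.style={font=\small}]
  \begin{scope}
    \draw (0,-1.3)--(0,-0.5)--(1.2,-1.1) (0,-0.5)--(-0.5,0)
          (-1.3,0)--(-0.5,0)--(-1.1,1.2);
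    \node at (-0.08,-0.08) {\scriptsize 2};
    \node at (0,-1.75) {$D>0$}; \node at (0,-2.25) {multiplicity 4};
  \end{scope}
  \begin{scope}[xshift=3.7cm]
    \draw (0,-1.3)--(0,0)--(1.3,-0.65) (-1.3,0)--(0,0)--(-0.65,1.3);
    \node at (0,-1.75) {$D=0$}; \node at (0,-2.25) {multiplicity 4};
  \end{scope}
  \begin{scope}[xshift=7.4cm]
    \draw (0,-1.3)--(0,0)--(-1.3,0) (0,0)--(0.25,0.25)
          (1.35,-0.3)--(0.25,0.25)--(-0.3,1.35);
    \node at (0,-1.75) {$D<0$}; \node at (0,-2.25) {multiplicity 3};
  \end{scope}
  \begin{scope}[xshift=11.1cm]
    \draw (-1.3,0)--(0.75,0)--(1.35,-0.3) (0.75,0)--(0,0.75)
          (0,-1.3)--(0,0.75)--(-0.3,1.35);
    \node at (0,-1.75) {$D<0$}; \node at (0,-2.25) {multiplicity 1};
  \end{scope}
\end{tikzpicture}
\end{center}

The total multiplicity is $4$ for every $D$. If a curve has several 4-valent
vertices, then their constants $D$ may be related to each other, and this is
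what happens on an exceptional wall. But the count is a product over the
vertices in which no factor depends on its $D$, so such relations do not
matter. We can thus allow any number of 4-valent vertices. As a consequence we
only need a dimension estimate that looks at a single vertex, and in terms of
flows this estimate amounts to the connectedness of a graph.

Section \ref{sec-curves} recalls the definitions. In section \ref{sec-flows} we
introduce flows and use them to show that the configurations under
consideration form a connected set. In section \ref{sec-count} we show that the
count is locally constant, which gives the main theorem \ref{main}. No result
from the tropical literature is used in the proofs.

We should point out that ours is still a deformation argument, and that its
outline is that of \cite{GM07}. The simplification lies in the steps that
disappear or shrink to a few lines. Remark \ref{literature} lists them and
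names the sources of the ingredients.

\section{Marked plane tropical curves} \label{sec-curves}

Our graphs are finite and connected. They may have multiple edges, as well as
unbounded edges, which have only one vertex and are called \df{ends}. A
\df{flag} $F$ consists of a vertex $\partial F$ and an edge $[F]$ leaving it.

\begin{definition} \label{def-curve}
  A \df{tropical curve} $C$ is a graph $\Gamma$ with a point $h(V)\in\R^2$ for
  each vertex $V$ and a non-zero vector $v_F\in\Z^2$ for each flag $F$, such
  that
  \begin{enumerate}
  \item if $F,F'$ are the two flags of a bounded edge, then $v_{F'}=-v_F$, and
    $h(\partial F')-h(\partial F)$ is a positive multiple of $v_F$;
  \item \label{def-curve-b} at each vertex the vectors $v_F$ add up to zero and
    span $\R^2$.
  \end{enumerate}
  We extend $h$ to $\Gamma$ by sending bounded edges to segments and each end
  $[F]$ to a ray in direction $v_F$. The \df{genus} $g(C)$ is the first Betti
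  number of $\Gamma$. The \df{degree} is the multiset of the vectors of the
  ends.
\end{definition}

This restates \cite[definition 2.3]{GM07}, the weight of $[F]$ being the
lattice length of $v_F$. All vertices have valence at least 3, and no edge
joins a vertex to itself.

\begin{remark} \label{climb}
  Let $\lambda\neq0$ be a linear form on $\R^2$. By \ref{def-curve-b} every
  vertex has a flag with $\lambda(v_F)>0$. Following such flags, we get from
  any vertex a path along which $\lambda\circ h$ increases strictly, and which
  therefore finishes with an end. We call it a \df{$\lambda$-ascent}.
\end{remark}

From now on we fix a genus $g$ and a degree $\Delta$, and we put
$n=\#\Delta+g-1$. We write $\hG$ for the graph obtained from $\Gamma$ by
attaching all ends to one new vertex $\infty$. For a curve $C$ of degree
$\Delta$ its first Betti number is
\begin{equation} \label{betti}
  b_1(\hG)=n-(g-g(C)).
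\end{equation}

\begin{definition} \label{def-marked}
  Let $C$ be a tropical curve of degree $\Delta$ and genus at most $g$ with
  points $x_1,\dots,x_n\in\Gamma$, and let $\nu(C)$ be the number of $i$ for
  which $x_i$ is a vertex. We call $C$ a \df{marked curve} if
  \begin{enumerate}
  \item \label{def-marked-a} $\nu(C)\ge g-g(C)$, and
  \item \label{def-marked-b} it has a \df{cut}, i.e.\ a list of open edges
    $E_1,\dots,E_n$ such that $x_i$ lies in the closure of $E_i$ and
    $\hG\setminus(E_1\cup\dots\cup E_n)$ is a forest.
  \end{enumerate}
  It \df{passes through} the configuration $(h(x_1),\dots,h(x_n))\in\R^{2n}$.
  Its \df{type} consists of $\Gamma$, the vectors $v_F$, and the vertex or open
  edge containing each $x_i$. Marked curves and types are taken up to
  isomorphism.
\end{definition}

A cycle in $\hG$ is either a loop in $\Gamma$ or a path between two ends. So
the marked curves are exactly the elements of the space
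$\overline\calM_{g,\Delta}$ of \cite[definitions 2.8 and 3.1]{GM07}.

\begin{definition} \label{def-mild}
  We call a marked curve $C$, or its type, \df{mild} if the number
  \[ \delta(C):=(g-g(C))+\nu(C)+\max_V\,(\val V-3) \]
  is at most 1. We denote by $\calQ\subset\R^{2n}$ the set of configurations
  $p$ such that all marked curves through $p$ are mild.
\end{definition}

By definition \ref{def-marked} \ref{def-marked-a} a mild curve has genus $g$.
It is of one of two kinds:
\begin{itemize}
\item[(A)] no marked point is a vertex, and all vertices have valence 3 or 4;
\item[(B)] exactly one marked point is a vertex, and all vertices have
  valence 3.
\end{itemize}

\begin{remark} \label{general}
  In \cite{GM07} the \df{codimension} of a type is defined like $\delta$, with
  a sum over the vertices in place of the maximum. A type of codimension 2 is
  \df{exceptional} if it has two 4-valent vertices joined by two edges; it is
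  then of kind (A). A configuration lies in the set $\calP$ of \df{points in
  general position} if every marked curve through it has a type that is
  exceptional or of codimension at most 1, and on which evaluation at the
  marked points is injective \cite[definition 4.3]{GM07}. All these types are
  mild, so $\calP\subset\calQ$.
\end{remark}

\begin{lemma} \label{finite}
  The number of types of marked curves is finite.
\end{lemma}

\begin{proof}
  Euler's formula $\sum_V(\val V-2)=\#\Delta+2g(C)-2$ bounds the size of
  $\Gamma$. To bound the vectors, let $\lambda$ be a coordinate function and
  $F$ a flag of a bounded edge with $\lambda(v_F)>0$. Add the balancing
  conditions at all vertices $W$ with
  $\lambda(h(W))\le\lambda(h(\partial F))$, and apply $\lambda$. Edges between
  two such vertices cancel. All other bounded edges that occur, among them
  $[F]$, give positive terms. Hence
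  $\lambda(v_F)\le\sum_{v\in\Delta}|\lambda(v)|$.
\end{proof}

\section{Flows on tropical curves} \label{sec-flows}

\begin{definition}
  A \df{flow} on $\Gamma$ with values in a real vector space $A$ assigns an
  element of $A$ to each flag, so that the two values on a bounded edge are
  opposite and the values at each vertex add up to zero.
\end{definition}

The values on the ends then add up to zero too. So the flows are the 1-cycles
of $\hG$, and they form the space $H_1(\hG,A)$. In particular, the values on
the edges outside a spanning tree of $\hG$ can be chosen freely and determine
the flow.

\begin{example} \label{ex-flow}
  For a tropical curve the vectors $v_F$ form a flow. The \df{moment}
  $m_F=\det(v_F,P)$ is the same for all points $P$ on the line containing
  $h([F])$. Taking $P=h(V)$ for all flags at a vertex $V$, we see that the
  moments form a real flow. Hence the affine functions
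  \[ \ell_F(z)=\det(v_F,z)-m_F \]
  form a flow as well. We call them the \df{equations} of the curve, since
  $h([F])$ lies on the line $\ell_F=0$. Every vertex is the intersection of two
  non-parallel such lines. For curves of a fixed type, the points $h(V)$ are
  therefore given by linear functions of the moments.
\end{example}

\begin{lemma} \label{rigid}
  Fix a type of genus $g$, a cut $E_1,\dots,E_n$, and a flag $F_i$ of each
  $E_i$. For every $q=(q_1,\dots,q_n)\in\R^{2n}$ there is a unique flow of the
  form
  \[ \ell^q_F(z)=\det(v_F,z)-m_F(q)
     \qquad\text{with } \ell^q_{F_i}(q_i)=0 \text{ for all } i, \]
  and the $m_F(q)$ are linear in $q$. A curve of this type through $q$ has the
  equations $\ell^q$. So there is at most one such curve, and its vertices are
  given by linear functions of $q$.
\end{lemma}

\begin{proof}
  As $b_1(\hG)=n$, the edges $E_i$ are distinct and their complement is a
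  spanning tree. So there is a unique real flow $m(q)$ with
  $m_{F_i}(q)=\det(v_{F_i},q_i)$, and it is linear in $q$. The rest follows
  from example \ref{ex-flow}.
\end{proof}

\begin{proposition} \label{dimension}
  The configurations through which there is a marked curve of the same type as
  $C$ lie in a linear subspace of $\R^{2n}$ of codimension at least
  $\delta(C)$.
\end{proposition}

\begin{proof}
  Let $V$ be a vertex of maximal valence $r$. For any other vertex $W$ choose
  $\lambda\neq0$ with $\lambda(h(W))\ge\lambda(h(V))$. A $\lambda$-ascent from
  $W$ reaches $\infty$ without meeting $V$. So $\hG\setminus\{V\}$ is
  connected, and any two flags at $V$ lie on a common cycle of $\hG$.
  Restriction to the flags at $V$ is therefore a surjection
  \[ H_1(\hG,\R)\longrightarrow\{(a_F)\in\R^r;\ \textstyle\sum a_F=0\}
     \cong\R^{r-1}. \]
  The tuples $(\det(v_F,P))_{\partial F=V}$ with $P\in\R^2$ form a plane in the
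  target. Its preimage $M$ contains the moments of all curves of our type, and
  by \eqref{betti}
  \[ \dim M=n-(g-g(C))-(r-3). \]
  The moments determine the vertices linearly, and a marked point inside an
  edge $[F]$ maps to $h(\partial F)+tv_F$ for some $t\in\R$. So the
  configurations lie in the image of a linear map
  $M\times\R^{n-\nu(C)}\to\R^{2n}$, whose source has dimension $2n-\delta(C)$.
\end{proof}

\begin{corollary} \label{connected}
  The set $\calQ$ is connected.
\end{corollary}

\begin{proof}
  By lemma \ref{finite} and proposition \ref{dimension} it contains the
  complement of finitely many linear subspaces of codimension at least 2. This
  complement is connected and dense in $\R^{2n}$.
\end{proof}

\section{Counting tropical curves through points} \label{sec-count}

We count curves with the multiplicities of \cite[definition 4.6]{GM07}.

\begin{definition} \label{def-mult}
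  Let $V$ be a vertex with vectors $v_1,\dots,v_r$, where $r\in\{3,4\}$, and
  write $[ij]=\det(v_i,v_j)$. For $r=3$ we set $\mult V=|[12]|$. For $r=4$ we
  set $\mult V=\max(|a_1|,|a_2|,|a_3|)$, where
  \[ a_1=[23][14],\qquad a_2=[31][24],\qquad a_3=[12][34]. \]
  The \df{multiplicity} of a curve with only such vertices is
  $\mult C=\prod_V\mult V$. For $p\in\calQ$ let $N_{g,\Delta}(p)$ be the sum of
  the multiplicities of all marked curves through $p$. This sum is finite by
  lemmas \ref{finite} and \ref{rigid}.
\end{definition}

We first solve the problem of the introduction: to connect given lines near one
vertex.

\begin{lemma} \label{local}
  With $V$ as in definition \ref{def-mult}, let $\ell_i(z)=\det(v_i,z)-m_i$,
  where $m_1+\dots+m_r=0$. Call a \df{filling} of $\ell_1,\dots,\ell_r$ a
  tropical curve of genus $0$ with $r$ numbered ends, of which the $i$-th has
  vector $v_i$ and equation $\ell_i$. Then the multiplicities of all fillings
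  add up to $\mult V$.
\end{lemma}

\begin{proof}
  For $r=3$ the common zero of $\ell_1$ and $\ell_2$ is a zero of
  $\ell_3=-\ell_1-\ell_2$, so there is exactly one filling.

  Let $r=4$. Any three vectors in the plane satisfy
  $[23]v_1+[31]v_2+[12]v_3=0$. It follows that $a_1+a_2+a_3=0$, and that the
  function
  \[ D=[23]\,\ell_1+[31]\,\ell_2+[12]\,\ell_3 \]
  is constant. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. If
  $[ij]\neq0$, then evaluating $D$ at the common zero $P$ of $\ell_i$ and
  $\ell_j$ gives $D=[ij]\,\ell_k(P)$. At least one $[ij]$ is non-zero. So the
  four lines meet in a point, i.e.\ there is a filling with a single vertex, if
  and only if $D=0$.

  In any other filling the ends $i,j$ meet in one vertex and the ends $k,4$ in
  a second one, for some $k\in\{1,2,3\}$. The vectors at both vertices span
  $\R^2$ if and only if $a_k\neq0$. In this case the vertices must lie at $P$
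  and at the common zero $Q$ of $\ell_k$ and $\ell_4$, and the bounded edge
  must leave $P$ with vector $v_k+v_4$. The function
  $\ell_k+\ell_4=-\ell_i-\ell_j$ vanishes at $P$ and $Q$, so $Q-P=t(v_k+v_4)$
  for some $t\in\R$, and the filling exists if and only if $t>0$. But
  $\ell_k(P)=\det(v_k,P-Q)=-t\,[k4]$, and hence
  \begin{equation} \label{length}
    D=-t\,a_k.
  \end{equation}
  So there is one such filling for each $k$ with $Da_k<0$, and its multiplicity
  is $|a_k|$. For $D=0$ this leaves only the filling with one vertex. For
  $D\neq0$ we get the sum of the $|a_k|$ over all $a_k$ of one sign, which is
  $\max|a_k|$ because $a_1+a_2+a_3=0$.
\end{proof}

Next we need limits of curves. For a mild type $\alpha$ let
$R_\alpha\subset\R^{2n}$ be the set of configurations through which there is a
curve of type $\alpha$, and let $p$ lie in the closure of $R_\alpha$. As
$q\in R_\alpha$ tends to $p$, the vertices of the curve through $q$ converge by
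lemma \ref{rigid}. We move all vertices and marked points to their limit
positions and contract the edges whose length tends to zero. The result depends
only on $\alpha$ and $p$. We call it the \df{limit at $p$} of any curve of type
$\alpha$.

\begin{lemma} \label{limit}
  The limit is a marked curve through $p$.
\end{lemma}

\begin{proof}
  Contraction preserves the degree and the balancing condition. For every
  $\lambda\neq0$, the first edge of a $\lambda$-ascent that is not contracted
  gives a flag with $\lambda(v_F)>0$ at the image of the starting vertex. So
  the vectors at each new vertex span $\R^2$, and the limit is a tropical
  curve.

  Choose a cut $E_1,\dots,E_n$ for $\alpha$. The genus drops by the first Betti
  number of the contracted subgraph. This is at most the number of contracted
  $E_i$, because their removal leaves a forest. Each of them puts its marked
  point on a vertex, so definition \ref{def-marked} \ref{def-marked-a} holds.

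  To find a cut of the limit we contract one edge at a time. Contracting an
  edge of the forest $\hG\setminus\bigcup E_i$ leaves a forest. Contracting an
  edge $E_i$ identifies two (possibly equal) vertices of the forest. This
  creates at most one cycle, which then passes through the new vertex. Since
  $x_i$ now lies at this vertex, we may take as the new $E_i$ an edge of the
  cycle at this vertex, or any edge there if no cycle was created. Finally, a
  cut remains a cut when a marked point moves to an endpoint of its edge.
\end{proof}

We can now prove the theorem of Gathmann and Markwig.

\begin{theorem} \label{main}
  For all $g$ and $\Delta$ the function $N_{g,\Delta}$ is constant on $\calQ$.
  In particular it is constant on the set $\calP\subset\calQ$ of points in
  general position.
\end{theorem}

\begin{proof}
  By corollary \ref{connected} we only have to show that
  $N_{g,\Delta}(q)=N_{g,\Delta}(p)$ for a given $p\in\calQ$ and all $q\in\calQ$
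  close to $p$. By lemma \ref{finite} we may assume that $q$ lies only in sets
  $R_\alpha$ whose closure contains $p$. Then every marked curve $C'$ through
  $q$ has a limit $C$ at $p$, which is mild by lemma \ref{limit}. So it is
  enough to fix one of the finitely many marked curves $C$ through $p$ and to
  prove for $q$ close to $p$:
  \begin{center}
    \emph{the curves $C'$ through $q$ with limit $C$ have total multiplicity
    $\mult C$.}
  \end{center}
  Let $\Gamma$ be the graph of $C$, and choose a cut $E_1,\dots,E_n$. As $C$
  and $C'$ have the same genus, the part of $C'$ that is contracted to a vertex
  $V$ of $C$ is a tree with $\val V$ outgoing flags. For $\val V=3$ this tree
  is a single vertex.

  \smallskip
  (A) \emph{No marked point of $C$ is a vertex.} The equations of $C'$ on the
  edges that are not contracted form a flow on $\Gamma$, whose value on $E_i$
  vanishes at $q_i$. This is the flow $\ell^q$ of lemma \ref{rigid}. So $C'$ is
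  made up of one filling of $(\ell^q_F)_{\partial F=V}$ for each vertex $V$ of
  $C$.

  Conversely, choose such a filling for each $V$. Each of its vertices is the
  intersection of two non-parallel lines $\ell^q_F=0$ with $\partial F=V$, and
  hence tends to $h(V)$ as $q\to p$. For $q$ close to $p$, every bounded edge
  $[F]$ of $C$ thus receives two new endpoints on the line $\ell^q_F=0$, in the
  same order as before, and $q_i$ lies in the interior of the new image of
  $E_i$. So the fillings join up to a curve of genus $g$ through $q$. The $E_i$
  are still a cut, since a cycle avoiding them would contract to such a cycle
  in $\hG$. We have therefore obtained a mild marked curve with limit $C$.

  Different choices of fillings give non-isomorphic curves. Indeed, an
  isomorphism induces an automorphism of $C$. This fixes both sides of each
  $x_i$, as it preserves $h$. Each component of
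  $\Gamma\setminus\{x_1,\dots,x_n\}$ is a tree whose leaves are such sides,
  except for at most one end. So the automorphism is the identity, and the
  fillings agree. By lemma \ref{local} the total multiplicity is now
  $\prod_V\mult V=\mult C$.

  \smallskip
  (B) \emph{The curve $C$ is 3-valent, and one marked point, say $x_1$, is a
  vertex $V$.} Here $C'$ has the same graph and vectors as $C$, and hence the
  same multiplicity. Its marked point $x_i$ lies in $E_i$ for $i\ge2$, and
  $x_1$ lies at $V$ or inside an edge at $V$. We have to show that there is
  exactly one such $C'$.

  The graph $\hG\setminus(E_2\cup\dots\cup E_n)$ is a spanning tree together
  with $E_1$. So it contains a unique cycle $Z$, which passes through $V$. Let
  $G_1,G_2,G_3$ be the flags at $V$, with vectors $w_1,w_2,w_3$, numbered so
  that $G_1$ and $G_2$ lie on $Z$. Then $C'$ has a cut if and only if $x_1$
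  lies in the closure of $[G_1]$ or $[G_2]$.

  For $j=1,2$ apply lemma \ref{rigid} to the cut $[G_j],E_2,\dots,E_n$. As in
  (A), the resulting flow consists of the equations of a unique 3-valent curve
  $C_j$ close to $C$, with map $h_j$. It has $q_i$ in the interior of
  $h_j(E_i)$ for $i\ge2$, and
  \[ q_1=h_j(V)+t_jw_j \]
  for some small $t_j\in\R$. The curves $C'$ are exactly the $C_j$ with
  $t_j\ge0$.

  The two flows agree on $E_2,\dots,E_n$, so their difference is supported on
  $Z$. In particular they have the same value $\ell$ on $G_3$, and therefore
  \[ t_1\det(w_3,w_1)=\ell(q_1)=t_2\det(w_3,w_2). \]
  The two determinants are non-zero, and opposite by the balancing condition.
  Hence $t_1=-t_2$. Either exactly one $t_j$ is positive, or both vanish. In
  the latter case $C_1$ and $C_2$ both have the type of $C$, and so they
  coincide by lemma \ref{rigid}.
\end{proof}

\begin{remark} \label{literature}
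  Let us compare the argument with earlier work. The closest is \cite{GM07}
  itself, from which we have taken the plan of showing local constancy on a
  connected set. Three steps have changed.
  \begin{enumerate}
  \item The bound of proposition \ref{dimension} corresponds to an intermediate
    result in the proof of \cite[proposition 3.9]{GM07}. There it comes from
    ordering the vertices, choosing $2g(C)$ edges recursively, discarding some
    of them, and solving the loop equations for the lengths of the others. Here
    it follows from the connectedness of $\hG\setminus\{V\}$.
  \item In \cite{GM07} this bound is then sharpened in order to classify all
    types of dimension $2n-1$, and the exceptional ones get a wall-crossing
    argument of their own. The same proposition is an input to \cite{IM13}. We
    need neither the classification nor the extra case, since (A) covers any
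    number of 4-valent vertices.
  \item The identity $a_1+a_2+a_3=0$ is already in \cite{GM07}. To decide which
    resolutions of a 4-valent vertex exist, that paper inspects six positions
    of a triangle and, separately, the case of parallel lines. Equation
    \eqref{length} replaces this inspection.
  \end{enumerate}
  Several other ingredients are known. The conservation of moments is the
  tropical Menelaus relation \cite{Mi17,Bl20}, and flows appear as locally
  constant 1-forms in the study of deformations in \cite[section 2.3]{MB24}.
  Cutting a curve into trees at the marked points goes back to \cite{Mi05}, and
  the maximum principle of remark \ref{climb} is used in a similar form in
  \cite{Mi05,GM07}. Lemmas \ref{finite}, \ref{rigid} and \ref{limit} are
  versions of \cite[propositions 3.7, 4.2 and 3.12]{GM07}. The cycle $Z$ in
  case (B) plays the role of a ``string'' of \cite{GM08}.
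\end{remark}

\begin{remark} \label{extensions}
  The same proof covers two known variants of the theorem.
  \begin{enumerate}
  \item Suppose that $f$ of the $n$ point conditions are replaced by numbered
    ends that have to lie on given lines, as in \cite[remark 4.10]{GM07}. These
    ends then belong to every cut, and their moments are the last $f$
    coordinates of the configuration space $\R^{2(n-f)}\times\R^f$. Both sides
    of the linear map in proposition \ref{dimension} lose $f$ dimensions. As
    ends are never contracted, nothing else changes.
  \item Replace each determinant $d$ in definition \ref{def-mult} by
    $\sinh(\tau d)/\sinh\tau$ for some $\tau>0$. For 3-valent curves this gives
    the Block--G\"ottsche multiplicity at $y=e^{2\tau}$, whose invariance is
    due to Itenberg and Mikhalkin \cite{IM13}. In lemma \ref{local} we only
    need that the modified numbers $a_k$ have the same signs as before and
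    still add up to zero. The first property is clear. For the second, put
    $(a,b,c)=\tau\,([23],[31],[12])$. Then
    $\tau\,([14],[24],[34])=(b-c,\,c-a,\,a-b)$ by the balancing condition, and
    the addition formula for $\sinh$ gives
    \[ \sinh a\,\sinh(b-c)+\sinh b\,\sinh(c-a)+\sinh c\,\sinh(a-b)=0. \]
  \end{enumerate}
\end{remark}

\end{document}
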